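\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\M{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\h{{\mathfrak h}}
\def\rA{{\mathsf A}}
\def\rE{{\mathsf E}}

\def\Abar{\overline{\A}}
\def\red{{\mathrm{red}}}
\def\BM{{\mathrm{BM}}}
\def\bs{\backslash}

\newcommand\Res{\operatorname{Res}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Flexes and the Cohomology of $\A_3$]{Flexes, a Theta Series, and the
Rational Cohomology of the Moduli Space of Abelian $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}


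\maketitle

\section{Introduction}

Let $\h_g$ be the Siegel upper half space of rank $g$, and let
$Sp_g(\Z)\subset GL_{2g}(\Z)$ be the integral symplectic group. The quotient
$\A_g = Sp_g(\Z)\bs\h_g$ parametrizes principally polarized abelian varieties
of dimension $g$. Write $\cL$ for the determinant of the Hodge bundle,
$\lambda\in H^2(\A_g;\Q)$ for its first Chern class, and $\Q(n)$ for the Tate
Hodge structure of weight $-2n$. This note gives a short proof of the main
theorem of \cite{hain}.

\begin{theorem}[Hain]
\label{main}
The group $H^j(\A_3;\Q)\cong H^j(Sp_3(\Z);\Q)$ vanishes unless $j$ is $0$, $2$,
$4$ or $6$. For $i=0,1,2$, the class $\lambda^i$ spans
$H^{2i}(\A_3;\Q)\cong\Q(-i)$. The class $\lambda^3$ is non-zero, and spans the
first term of an exact sequence of mixed Hodge structures
$$
0 \to \Q(-3) \to H^6(\A_3;\Q) \to \Q(-6) \to 0.
$$
\end{theorem}

Products of degree greater than $6$ vanish, so this also describes the ring.
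The class of the extension, left open in \cite{hain}, has since been shown to
be a non-zero multiple of $\zeta(3)$ \cite[Thm.~1.19]{bcgp}. We do not consider
it here.

Looijenga's computation \cite{looijenga} for the moduli space $\M_3$ of smooth
genus $3$ curves is an input to Hain's proof. For us it is a by-product, as are
the cohomology groups of the Satake compactification $\Abar_3$ found in
\cite{hain}.

\begin{corollary}
\label{others}
The non-zero rational cohomology groups of $\M_3$ are $\Q$, $\Q(-1)$ and
$\Q(-6)$, in degrees $0$, $2$ and $6$. Those of $\Abar_3$ are $\Q(-n)$ in degree
$2n$ for $n=0,1,2,4,5,6$, and an extension of $\Q(-3)^2$ by $\Q(0)$ in degree
$6$.
\end{corollary}

Hain uses stratified Morse theory to find the homology of the extended Torelli
group. He then works backwards through a Hochschild--Serre spectral sequence,
starting from Looijenga's theorem and Igusa's results in genus $2$. That
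$\lambda^3\neq 0$ is due to van der Geer \cite{vdg}; Hain reproves it by
building a $6$-cycle.

If Looijenga's theorem is granted, it is quicker to cut $\A_3$ into loci of
jacobians and of products. This stratification is well known (see \cite{bvdg}
and the introduction to \cite{ht}), and we use it too. It moves the difficulty
to the open stratum, the moduli space $\cQ$ of smooth plane quartics. Looijenga
treats $\cQ$ through Del Pezzo surfaces, describing four strata of pointed
quartics by toric and linear arrangements of types $\rE_7$ and $\rE_6$. One can
instead use Vassiliev's resolution of the discriminant \cite{vassiliev} together
with \cite{ps-leray}. The recent automorphic method of Ji and Payne
\cite{ji-payne} avoids $\cQ$ and applies for all $g\le 5$, but it rests on deep
theorems of Franke, of Chenevier and Lannes, and of Cai, Friedberg and Kaplan.

Our proof uses none of these computations. We need only an upper bound for the
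cohomology of $\cQ$, and obtain it by marking a flex. This leads to invariant
logarithmic forms on the linear arrangements $\rE_7$ and $\rE_6$. Such a form is
determined by its iterated residues along mutually orthogonal mirrors, and for
$\rE_7$ this reduces the bound to a remark about the seven points of
$\P^2(\F_2)$. The bound leaves room for one class beyond the powers of
$\lambda$, and the theta series of the $\rE_8$ lattice supplies it. Besides
standard facts about moduli spaces and mixed Hodge structures, we quote three
classical results: the description of the cohomology of a hyperplane complement
by logarithmic forms, the description of the discriminant of a simple
singularity, and the modularity of theta series.

The link between flexes and these two arrangements (Lemma~\ref{flex}), and its
use in studying the cohomology of $\cQ$, are Looijenga's. The Betti numbers
bounded in Proposition~\ref{weyl} were computed by Brieskorn \cite{brieskorn};
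see also \cite{fv,dpr}. I have not seen the proof by orthogonal mirrors
elsewhere, although it resembles Serre's splitting principle for cohomological
invariants of Weyl groups \cite{serre}. Detecting a class by the constant term
of a modular form is standard in the theory of Eisenstein cohomology; see
\cite{os} for genus $2$. The proof of Proposition~\ref{cube} adapts the last
step of \cite[\S5]{hain}.

\section{Preliminaries}
\label{prelim}

Varieties are complex, moduli spaces are coarse, and coefficients are rational
unless others are shown. The Borel--Moore homology $H^\BM_k(X)$ is the dual of
$H^k_c(X)$; see \cite{ps} for its mixed Hodge structure. If $X$ is irreducible of
dimension $d$ and has only finite quotient singularities, then capping with the
fundamental class gives an isomorphism
\begin{equation}
\label{duality}
H^j(X) \cong H^\BM_{2d-j}(X)(-d).
\end{equation}
Call a variety {\it even} if its Borel--Moore homology vanishes in odd degrees.
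Call an irreducible variety a {\it rational cell} if its Borel--Moore homology is
spanned by its fundamental class. When (\ref{duality}) applies, this says that it
has the cohomology of a point.

\begin{lemma}
\label{formal}
\textup{(a)} If $Z$ is closed in $X$, and $Z$ and $X-Z$ are even, then $X$ is
even and there are exact sequences of mixed Hodge structures
$$
0 \to H^\BM_k(Z) \to H^\BM_k(X) \to H^\BM_k(X-Z) \to 0.
$$
\textup{(b)} If $f:Y\to X$ is a finite surjection of irreducible varieties and $X$
has only finite quotient singularities, then
$f_\ast : H^\BM_\bullet(Y)\to H^\BM_\bullet(X)$ is surjective.
\end{lemma}

\begin{proof}
In (a), the connecting maps of the long exact sequence vanish by parity. Part (b)
follows from (\ref{duality}) and the formula
$f_\ast(f^\ast u\cap[Y]) = (\deg f)\, u\cap [X]$.
\end{proof}

The group $Sp_g(\Z)$ acts properly discontinuously on the contractible manifold
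$\h_g$. So $\A_g$ has finite quotient singularities, and
$H^\bullet(\A_g)\cong H^\bullet(Sp_g(\Z))$. Let $\A_g^\red$ be the locus of
products. For $g=2,3$, the Torelli theorem and \cite{oort-ueno} identify
$\A_g-\A_g^\red$ with $\M_g$. Writing $\cH_g$ for the hyperelliptic locus, we have
$\M_2=\cH_2$ and $\M_3=\cQ\amalg\cH_3$. Consider the closed subvarieties
$$
\A_3 \supset Z_1 \supset Z_2 \supset Z_3,
$$
where $Z_1=\A_3-\cQ$, $Z_2=\A_3^\red$, and $Z_3$ consists of the products of three
elliptic curves. Then $Z_1-Z_2=\cH_3$. The product maps
$\A_g\times\A_h\to\A_{g+h}$ are finite, and a principally polarized abelian
variety factors uniquely into indecomposable ones. Since $\A_1\cong\C$, this gives
finite bijections, and hence homeomorphisms,
\begin{equation}
\label{strata}
\C^2\cong\Sym^2\A_1 \to \A_2^\red, \quad
\C^3\cong\Sym^3\A_1 \to Z_3, \quad
\C\times\cH_2 \to Z_2-Z_3.
\end{equation}

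\section{The Cohomology of Reflection Arrangements}

Let $\B$ be a finite set of linear hyperplanes in a complex vector space $V$, with
complement $V^\circ$. Let $\Omega^\bullet(\B)$ be the $\C$-algebra generated by
the forms $d\alpha/\alpha$ with $\ker\alpha\in\B$. Brieskorn's theorem
(\cite{brieskorn}, \cite[\S5.4]{ot}) states that
$\Omega^\bullet(\B)\to H^\bullet(V^\circ;\C)$ is an isomorphism. In particular,
$H^k(V^\circ)$ is a sum of copies of $\Q(-k)$.

On each $H\in\B$, the other hyperplanes cut out an arrangement $\B^H$. The residue
$\Res_H:\Omega^k(\B)\to\Omega^{k-1}(\B^H)$ sends
$(d\alpha/\alpha)\wedge\eta+\eta'$ to $\eta|_H$, where $H=\ker\alpha$ and
$\eta,\eta'$ have no pole along $H$. By Brieskorn's theorem and the Gysin
sequence,
\begin{equation}
\label{delete}
\ker \Res_H = \Omega^k(\B-\{H\}).
\end{equation}
If $X$ is the intersection of two distinct members of $\B$, then
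\begin{equation}
\label{sum}
\sum_{H\supset X} \Res_X\Res_H\omega = 0
\qquad\text{for all } \omega\in\Omega^k(\B).
\end{equation}
Indeed, a non-zero product of generators has at most two factors whose poles
contain $X$. If it has two, they contribute opposite terms to the sum and the
other terms vanish. If it has fewer, every term vanishes.

Now let $R$ be a root system, with all roots of the same length, in a euclidean
space with complexification $V$. It need not be irreducible or span $V$. Let $W$
be its Weyl group, and take $\B$ to be the set of mirrors $H_\alpha=\alpha^\perp$.
Put $I^k(R)=\Omega^k(\B)^W$ and $\Res_\alpha=\Res_{H_\alpha}$. The roots
orthogonal to $\alpha$ form a root system $R_\alpha$ in $H_\alpha$. Recall that
$W$ is transitive on the roots of each irreducible component of $R$.

\begin{lemma}
\label{residue}
If $\omega\in I^k(R)$ and $\alpha\in R$, then
$\Res_\alpha\omega\in I^{k-1}(R_\alpha)$. For $\beta\in R_\alpha$ we have
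$\Res_\beta\Res_\alpha\omega = -\Res_\alpha\Res_\beta\omega$.
\end{lemma}

\begin{proof}
Let $X$ be the intersection of $H_\alpha$ with another mirror. The roots
orthogonal to $X$ form a system of type $\rA_1\times\rA_1$ or $\rA_2$. The first
case occurs exactly when $X$ is a mirror of $R_\alpha$. Then (\ref{sum}) has two
terms, and gives the second assertion.

In the second case three mirrors contain $X$. Their reflections generate a group
that permutes them transitively, preserves $\omega$, and fixes $X$ pointwise. So
the three terms of (\ref{sum}) are equal, and $\Res_X\Res_\alpha\omega=0$. By
(\ref{delete}) we may discard these $X$ one at a time, which leaves only the
mirrors of $R_\alpha$. Finally, the Weyl group of $R_\alpha$ preserves $\omega$
and $H_\alpha$, and so preserves $\Res_\alpha\omega$.
\end{proof}

\begin{lemma}
\label{frame}
Let $F$ be a maximal set of mutually orthogonal roots, taken up to sign. Let $G$
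be a group of permutations of $F$, each induced by an element of $W$. Then
$I^k(R)$ imbeds in $(\Lambda^k\C^F)^G$.
\end{lemma}

\begin{proof}
For $\omega\in I^k(R)$ and distinct $\alpha_1,\dots,\alpha_k\in F$, put
$$
r_\omega(\alpha_1,\dots,\alpha_k) = \Res_{\alpha_k}\cdots\Res_{\alpha_1}\omega
\in \C.
$$
Lemma~\ref{residue}, applied at each step, shows that $r_\omega$ is defined and
alternating. It is $G$-invariant because $\omega$ is $W$-invariant.

We show by induction on $k$ that $r_\omega=0$ implies $\omega=0$. This is clear
for $k=0$. Let $k>0$. For $\alpha\in F$, the set $F-\{\alpha\}$ is a maximal
orthogonal set in $R_\alpha$, so $\Res_\alpha\omega=0$ by induction. As $F$ is
maximal, it meets every component of $R$, so every mirror is a $W$-translate of
some $H_\alpha$ with $\alpha\in F$. Thus all residues of $\omega$ vanish, and
$\omega=0$ by (\ref{delete}).
\end{proof}

When $R$ spans $V$, set $P(R)=\P(V^\circ)/W$.

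\begin{proposition}
\label{weyl}
The varieties $P(\rA_n)$ and $P(\rE_6)$ are rational cells. The group
$H^j(P(\rE_7))$ vanishes for $j\neq 0,6$, and is $0$ or $\Q(-6)$ for $j=6$.
\end{proposition}

\begin{proof}
The $\C^\ast$-bundle $V^\circ\to\P(V^\circ)$ is trivial, so its Gysin sequence
breaks into short exact sequences. Their $W$-invariant parts are
$$
0\to H^k(P(R)) \to H^k(V^\circ)^W \to H^{k-1}(P(R))(-1) \to 0.
$$
Hence $H^k(P(R))$ is a sum of copies of $\Q(-k)$, and the Betti numbers of $P(R)$
satisfy $b_k+b_{k-1}=\dim I^k(R)$. Since $b_0=1$, it suffices to bound
$\sum_k\dim I^k(R)\,t^k$ coefficientwise by $1+t$ for $\rA_n$ and $\rE_6$, and by
$1+t+t^6+t^7$ for $\rE_7$. We do this with Lemma~\ref{frame}.

Passing from $R$ to $R_\alpha$ turns $\rE_6$ into $\rA_5$, and $\rA_n$ into
$\rA_{n-2}$ (empty if $n\le 2$). No reducible system arises, so in these types $W$
is transitive on sequences of mutually orthogonal roots of a given length. We can
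therefore take $G$ to be the full symmetric group of $F$. This gives the bound
$1+t$.

For $\rE_7$ we use the model given by the binary simplex code \cite{cs}. Index an
orthonormal basis $e_u$ by the seven non-zero vectors $u\in\F_2^3$. The $126$
roots are
$$
\pm 2e_u \qquad\text{and}\qquad \sum_{\phi(u)=1}\pm e_u,
$$
where $\phi$ runs over the non-zero linear forms on $\F_2^3$. Take $F=\{2e_u\}$
and $G=GL_3(\F_2)$. This group preserves the roots, and it lies in $W$ because the
Dynkin diagram has no symmetries.

Given distinct non-zero $u,v,w\in\F_2^3$, either $w=u+v$ or the three form a
basis. In both cases some element of $G$ exchanges $u$ and $v$ and fixes $w$. So
$\Lambda^2\C^F$ and $\Lambda^3\C^F$ have no invariants. The invariants in
$\Lambda^0\C^F$ and $\Lambda^1\C^F$ are one-dimensional. As $G$ is a non-abelian
simple group, it acts trivially on $\Lambda^7\C^F$, and so $\Lambda^{7-k}\C^F$ is
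dual to $\Lambda^k\C^F$. This gives the bound $1+t+t^6+t^7$.
\end{proof}

\begin{corollary}
\label{hyper}
For $g\ge 2$, the hyperelliptic locus $\cH_g$ is a rational cell.
\end{corollary}

\begin{proof}
The variety $P(\rA_{2g})$ parametrizes sets of $2g+1$ points of $\C$ up to affine
maps. Apply Lemma~\ref{formal}(b) to the map of quotients by symmetric groups
\[
P(\rA_{2g}) = \M_{0,2g+2}/\Sigma_{2g+1} \to \M_{0,2g+2}/\Sigma_{2g+2} = \cH_g.
\qedhere
\]
\end{proof}

\section{Plane Quartics}

Let $\cF$ be the moduli space of pairs $(C,p)$, where $C$ is a smooth plane
quartic whose tangent line at $p$ has contact of order at least $3$. Let
$\cF'\subset\cF$ be the divisor of hyperflexes, where the order is $4$. The flexes
of $C$ are cut out by its Hessian, so $\cF\to\cQ$ is finite and surjective. Each
of $\cF$ and $\cF'$ is the quotient by $PGL_3(\C)$ of an open subset of a
projective space bundle over the flag variety of $\P^2$. So both are irreducible
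and normal.

We use the following theorem of Brieskorn (\cite{brieskorn-icm},
\cite[\S8.7]{slodowy}). Let $f(x,y)$ be a weighted homogeneous polynomial with a
simple singularity of type $R$, and let $m_1,\dots,m_n$ be monomials forming a
basis of $\C[x,y]/(f_x,f_y)$. Let $U\subset\C^n$ be the set of $t$ for which
$f_t=f+\sum t_im_i$ defines a smooth affine curve (equivalently, for which the
surface $z^2=f_t$ is smooth). Let $\C^\ast$ act on $U$ with the weights that make
$f_t$ homogeneous. Then there is an isomorphism $U\cong V^\circ/W$ that matches
$\C^\ast$-orbits, so that $U/\C^\ast\cong P(R)$.

\begin{lemma}[Looijenga]
\label{flex}
We have $\cF-\cF'\cong P(\rE_7)$ and $\cF'\cong P(\rE_6)$.
\end{lemma}

\begin{proof}
Given $(C,p)\in\cF$, choose coordinates in which $p=[0:1:0]$ and its tangent is
the line at infinity. They are unique up to $(x,y)\mapsto(ax+b,\,cy+dx+e)$. The
degree $4$ part of the affine equation of $C$ is non-zero and divisible by $x^3$.
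The coefficient of $y^3$ is non-zero because $C$ is smooth at $p$, and we divide
by it. A unique substitution $y\mapsto y+dx+e$ now removes the terms $y^2$ and
$xy^2$, and leaves
$$
y^3 + A(x)y + B(x), \qquad \deg A\le 3,\quad \deg B\le 4.
$$
If $p$ is not a hyperflex, then $\deg A=3$. If it is, then $\deg A\le 2$ and
$\deg B=4$. A substitution $(x,y)\mapsto(ax+b,cy)$ brings the equation to the
form
\begin{gather*}
y^3 + x^3y + (t_1x+t_2)y + t_3x^4+t_4x^3+t_5x^2+t_6x+t_7, \\
\text{respectively}\quad y^3 + x^4 + (t_1x^2+t_2x+t_3)y + t_4x^2+t_5x+t_6.
\end{gather*}
The only freedom left is $(x,y)\mapsto(s^2x,s^3y)$, respectively
$(x,y)\mapsto(s^3x,s^4y)$, with $s\in\C^\ast$. Conversely, a quartic with such an
equation is smooth along the line at infinity, and has a flex of the given kind at
$p$.

These are the families $f_t$ for the $\rE_7$ singularity $y^3+x^3y$ and the
$\rE_6$ singularity $y^3+x^4$. We thus have bijective morphisms
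$P(\rE_7)\to\cF-\cF'$ and $P(\rE_6)\to\cF'$. They are isomorphisms because their
targets are normal.
\end{proof}

\begin{proposition}
\label{quartic}
The group $H^j(\cQ)$ vanishes for $j\neq 0,6$, and is $0$ or $\Q(-6)$ for $j=6$.
\end{proposition}

\begin{proof}
By Proposition~\ref{weyl} and Lemma~\ref{flex}, we can apply
Lemma~\ref{formal}(a) to $\cF'\subset\cF$. It shows that $H_6^\BM(\cF)$ is $0$ or
$\Q(0)$, and that the rest of $H^\BM_\bullet(\cF)$ is spanned by $[\cF]$ and
$[\cF']$. By Lemma~\ref{formal}(b) and (\ref{duality}), it remains to show that
the image $D$ of $\cF'$ has class zero in $H_{10}^\BM(\cQ)$.

The quartic forms that lie over the divisor $D$ are dense in a hypersurface of
$\C^{15}$. Its equation $h$ is homogeneous, and it is $SL_3(\C)$-invariant since
that group has no non-trivial characters. If $\Delta$ is the discriminant, then
$h^{\deg\Delta}/\Delta^{\deg h}$ is a regular function on $\cQ$ with zero set $D$.
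So a positive multiple of $D$ is principal, and $[D]=0$.
\end{proof}

\section{Cycles}

We use (\ref{duality}) to regard the classes of subvarieties of $\A_g$ as
cohomology classes.

\begin{proposition}
\label{additive}
The classes $1$ and $[\A_2^\red]$ form a basis of $H^\bullet(\A_2)$. Outside degree
$6$, the cohomology of $\A_3$ consists of $\Q(-i)$ in degree $2i$ for $i=0,1,2$,
and $[Z_2]$ spans $H^4(\A_3)$. In degree $6$ there is an exact sequence
\begin{equation}
\label{six}
0 \to \Q(-3) \to H^6(\A_3) \to H^6(\cQ) \to 0
\end{equation}
whose first term is spanned by $[Z_3]$.
\end{proposition}

\begin{proof}
By (\ref{strata}) and Corollary~\ref{hyper}, each of $\A_2^\red$, $\M_2$, $Z_3$,
$Z_2-Z_3$ and $Z_1-Z_2$ is a rational cell. Lemma~\ref{formal}(a) gives the
statement about $\A_2$. Applied twice more, it shows that $H_\bullet^\BM(Z_1)$
consists of $\Q(d)$ in degree $2d$ for $d=3,4,5$, the first two being spanned by
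$[Z_3]$ and $[Z_2]$. Since $\cQ$ is even by Proposition~\ref{quartic}, the lemma
also applies to $Z_1\subset\A_3$. Now use (\ref{duality}).
\end{proof}

\begin{proposition}
\label{cube}
The class $\lambda^3\in H^6(\A_3)$ is a non-zero multiple of $[Z_3]$.
\end{proposition}

\begin{proof}
A positive multiple of $\lambda$ is the hyperplane class for a projective
imbedding of the Satake compactification of $\A_g$, whose boundary has codimension
$g$ \cite[Kap.~II]{freitag}. A general linear section of dimension $g-1$ misses
the boundary, so $\lambda^{g-1}\neq 0$ in $H^\bullet(\A_g)$. By
Proposition~\ref{additive}, there are therefore non-zero $a,b\in\Q$ such that
$\lambda=a[\A_2^\red]$ on $\A_2$ and $\lambda^2=b[Z_2]$ on $\A_3$.

Let $m:\A_1\times\A_2\to\A_3$ be the product map. It has degree $1$ onto $Z_2$,
and maps $\A_1\times\A_2^\red$ onto $Z_3$ with degree $3$. Since
$m^\ast\cL=\cL\boxtimes\cL$ and $H^2(\A_1)=0$, the projection formula gives
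\[
\lambda^3 = b\,m_\ast\big(m^\ast\lambda\cap[\A_1\times\A_2]\big)
= ab\,m_\ast[\A_1\times\A_2^\red] = 3ab\,[Z_3]. \qedhere
\]
\end{proof}

\begin{proposition}
\label{theta}
The group $H^6(\A_3)$ is not spanned by $\lambda^3$.
\end{proposition}

\begin{proof}
Let $L$ be the $\rE_8$ lattice. Since $L$ is even and unimodular of rank $8$, its
theta series
$$
\vartheta(\tau) = \sum_{v_1,v_2,v_3\in L}
\exp\Big(\pi i\sum_{j,k}(v_j\cdot v_k)\,\tau_{jk}\Big), \qquad \tau\in\h_3,
$$
satisfies $\vartheta(\gamma\tau)=\det(C\tau+D)^4\,\vartheta(\tau)$ for all
$\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp_3(\Z)$
\cite[Kap.~I]{freitag}. The jacobian determinant of $\tau\mapsto\gamma\tau$ is
$\det(C\tau+D)^{-4}$. So
$$
\omega = \vartheta(\tau)\bigwedge_{j\le k}d\tau_{jk}
$$
is invariant. It is closed, being holomorphic of top degree, and so it defines a
class in $H^6(\A_3;\C)$.

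Let $N\subset Sp_3(\Z)$ be the group of translations by integral symmetric
matrices. The points with imaginary part $I_3$ form a compact $6$-torus $T$ in
$N\bs\h_3$, which we regard as a cycle in $\A_3$. Each term of $\vartheta$
restricts to a multiple of a character of $T$. This character is trivial only when
all $v_j\cdot v_k$ vanish, that is, when $v_1=v_2=v_3=0$. Hence
$\int_T\omega=\pm1$. On the other hand, the factor of automorphy $\det(C\tau+D)$
of $\cL$ equals $1$ on $N$. So $\cL$ is trivial on $T$, and $\lambda^3$ vanishes on
$T$. Thus the class of $\omega$ is not a multiple of $\lambda^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{additive} and \ref{cube}, $\lambda^3$ is non-zero and spans
the first term of (\ref{six}). It follows that $\lambda$ and $\lambda^2$ span
$H^2(\A_3)$ and $H^4(\A_3)$. The last term of (\ref{six}) is non-zero by
Proposition~\ref{theta}, so it is $\Q(-6)$ by Proposition~\ref{quartic}. The
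remaining assertions are part of Proposition~\ref{additive}.
\end{proof}

\section{The Rational Cohomology of $\M_3$ and $\Abar_3$}

\begin{proof}[Proof of Corollary~\ref{others}]
We now know that $H^6(\cQ)=\Q(-6)$. For $\M_3$, apply Lemma~\ref{formal}(a) to
$\cH_3\subset\M_3$ and use (\ref{duality}).

For $\Abar_3$, we follow a suggestion in \cite{ht-survey} and apply the same lemma
to the strata $\A_0$, $\A_1$, $\A_2$ and $\A_3$, all of which are even. The first
two contribute $\Q(0)$ and $\Q(-1)$ to $H^\bullet(\Abar_3)$, in degrees $0$ and
$2$. The third contributes $\Q(-2)$ and $\Q(-3)$, in degrees $4$ and $6$. The last
contributes $\Q(-n)$ in degree $2n$ for $3\le n\le 6$, and also $\Q(0)$ in degree
$6$. The weight filtration of $H^6(\Abar_3)$ gives the stated extension.
\end{proof}

\end{document}
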